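# Universality of mixed moments of characteristic polynomials and their derivatives for real and complex i.i.d. matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-$N$ limits are proven for mixed moments of the characteristic polynomial of a non-Hermitian random matrix and its derivatives, for all orders of differentiation and all nonnegative real exponents. The entries are independent and identically distributed, real or complex, with finite moments. Neither a density nor moment matching is assumed. The base point is any bulk point for complex matrices and any real bulk point for real matrices. After division by the moment without derivatives, the limit does not depend on the law of the entries. It is the corresponding moment of an explicit random entire function, an infinite Gaussian determinant built on the hard-edge Laguerre process. As applications we extend the known Ginibre formulas to real exponents and general entries, and we identify the eigenvalue process near an inserted charge of any positive strength.

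keywords: characteristic polynomials, mixed moments, non-Hermitian random matrices, universality, random entire functions

## 1 Introduction

Moments of characteristic polynomials serve as models for moments of the Riemann $\zeta$-function [2], and Hughes [3] extended this picture to mixed moments involving the derivative. For the circular unitary ensemble, their convergence for real exponents was proven by Assiotis, Keating and Warren [4]. Points inside the unit circle are studied in [5, 6].

Akemann, Angermann, Kieburg and Padellaro [1] recently expressed mixed moments with integer exponents through the kernel of any determinantal or Pfaffian ensemble. They evaluated the large-$N$ limit for the complex Ginibre ensemble, and their work leaves two questions. The first, which is one of their stated motivations, is whether the limits are independent of the distribution of the matrix elements. The second is how to continue the limits in the exponents of the polynomial and of its derivative independently [1, Section 3.1].

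Much more is known without derivatives. Real powers were treated by Webb and Wong [7] for the complex Ginibre ensemble, and at several points of a normal matrix model in [8]. Deaño and Simm [9] related merging points to Painlevé transcendents. For general independent entries, Afanasiev [10] computed products of squared moduli at microscopically close points. The strongest result for real exponents is due to Cipolloni and Landon [11]. It covers real and complex i.i.d. matrices, but requires the points to be mesoscopically separated. A derivative probes the opposite regime, where the points coincide. We know of no published asymptotics in the non-Hermitian bulk for non-integer powers of derivatives.

Why does the answer not follow from bulk universality of the eigenvalues [12, 13, 14]? A moment of total degree $\gamma$ is carried by matrices whose probability tends to zero as a power of $N$. Under the measure biased by the $\gamma$-th power of the characteristic polynomial, even the local eigenvalue process is different. For non-integer $\gamma$ there is also no dual integral of fixed dimension.

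We answer both questions by determining the law of the whole characteristic polynomial, on the microscopic scale, under the biased measure. For a matrix with a small Gaussian component we remove slightly fewer than $\sqrt N$ suitably chosen rows. The determinant then factorises. One factor is a smaller determinant which is essentially Gaussian, and the bias acts on it explicitly. The other factor varies slowly, so that a rough estimate for the log-determinant fixes it to precision $o(1)$. A comparison argument then removes the Gaussian component.

Several ideas come from earlier work. Reading real moments as averages under a biased measure is as in [4]. Entire functions as microscopic limits appear in [15] and, for the unbiased Ginibre ensemble, in the work of Krishnapur and Virág [16]. Determinants of Gaussian analytic matrices were studied by Krishnapur [17]. The reduction to few rows is inspired by Tao and Vu [18]. The comparison of log-determinants follows [19], with the interpolation of [20].

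Subsection 1.1 fixes the setting and Section 2 states the results. Section 3 works out three examples. The proofs are in Section 4, and Section 5 lists what remains open. Appendix A derives the consequences of the local law that we use.

### 1.1 Setting: characteristic polynomials of matrices with independent entries

Let $\mathbb F=\mathbb R$ for $\beta=1$ and $\mathbb F=\mathbb C$ for $\beta=2$. A random variable $\xi\in\mathbb F$ is *admissible* if

$$
\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad \mathbb E\xi^2=0\ \text{ if }\beta=2,\qquad \mathbb E|\xi|^p\le C_p\ \text{ for all }p .
$$

Its law may depend on $N$, but the constants $C_p$ may not. Let $J$ be an $N\times N$ matrix of independent copies of $\xi$, and put $D_N(\chi)=\det(\chi-J)$. For Gaussian $\xi$ we call $J$ a Ginibre matrix. As in [1], the eigenvalues fill the disc of radius $\sqrt N$ with spacing of order one.

Fix $r<1$ and a base point $\chi=\chi_N\in\mathbb F$ with $|\chi|\le r\sqrt N$. We study

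$$
f_N(w)=e^{-\bar\chi w}D_N(\chi+w),\qquad \nabla^jD_N(\chi):=f_N^{(j)}(0)=\sum_{l=0}^j\binom jl(-\bar\chi)^{j-l}D_N^{(l)}(\chi).
$$

The exponential removes the mean electric field of the eigenvalues, which would otherwise dominate every derivative for large $|\chi|$.

Let $\mathcal A_R$ be the space of continuous functions on $|w|\le R$ that are holomorphic inside, with the supremum norm $\|\cdot\|_R$. A *moment functional of degree $\gamma>0$* is a continuous map $\Psi:\mathcal A_R\to\mathbb C$, for some $R$, such that $\Psi(cf)=|c|^\gamma\Psi(f)$ for all $c\in\mathbb C$. Continuity at zero gives $|\Psi(f)|\le C\|f\|_R^\gamma$. Every product $\prod_i|f^{(n_i)}(w_i)|^{\gamma_i}$ with $\gamma_i\ge0$ and $\sum_i\gamma_i=\gamma$ is of this type.

## 2 Main results: universal limits of mixed moments

### 2.1 The limiting entire function

For $\gamma>0$ consider the Laguerre ensemble

$$
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^k\lambda_i^{(\beta+\gamma)/2-1}e^{-\beta\lambda_i/2},\qquad 0<\lambda_1<\dots<\lambda_k. \tag{2.1}
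$$

For each fixed $n$, the vector $(k\lambda_1,\dots,k\lambda_n)$ converges in law as $k\to\infty$ [21]. We write $0<x_1\le x_2\le\dots$ for the limiting hard-edge process. Let $g_{ij}$ be standard Gaussians in $\mathbb F$, independent of each other and of $x$.

**Proposition 2.1.** *The limit*

$$
F(w)=F_{\beta,\gamma}(w)=\lim_{n\to\infty}\det\Big[\delta_{ij}+w\,\frac{g_{ij}}{\sqrt{x_i}}\Big]_{i,j=1}^n \tag{2.2}
$$

*exists almost surely, locally uniformly in $w$. Moreover, $\mathbb E\|F\|_R^p<\infty$ for all $R$ and all $0<p<\beta+\gamma$.*

### 2.2 Universality

**Theorem 2.2.** *For admissible entries, and for every moment functional $\Psi$ of degree $\gamma>0$,*

$$
\lim_{N\to\infty}\frac{\mathbb E\,\Psi(f_N)}{\mathbb E|D_N(\chi)|^\gamma}=\mathbb E\,\Psi(F_{\beta,\gamma}). \tag{2.3}
$$

The denominator is known. Put $\kappa_4=\mathbb E|\xi|^4-4+\beta$ and let $\mathsf G$ be the Barnes function. The one-point case of [11, Theorem 1.4] states that $\mathbb E|D_N(\chi)|^\gamma\sim\mathcal Z_N$, where

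$$
\mathcal Z_N=\mathfrak c_\beta\Big(\frac Ne\Big)^{\gamma N/2}e^{\gamma|\chi|^2/2}\,\frac{N^{\gamma^2/8}(2\pi)^{\gamma/4}}{\mathsf G(1+\gamma/2)}\exp\Big[\frac{\gamma(\gamma-2)}8\kappa_4\Big(1-\frac{|\chi|^2}N\Big)^2\Big],
$$

$$
\mathfrak c_2=1,\qquad \mathfrak c_1=\Big(\frac N4\Big)^{\gamma^2/8}\Big(\frac{4\pi}N\Big)^{\gamma/4}\frac{\mathsf G(1/2)}{\mathsf G((1+\gamma)/2)} .
$$

We use this formula only in the next statement.

**Corollary 2.3 (Mixed moments).** *Let $\gamma_0,\dots,\gamma_d\ge0$ be real, with sum $\gamma>0$. Then*

$$
\mathbb E\prod_{j=0}^d|\nabla^jD_N(\chi)|^{\gamma_j}=\mathcal Z_N\Big(\mathbb E\prod_{j=0}^d|F^{(j)}(0)|^{\gamma_j}+o(1)\Big).
$$

*For fixed $\chi$ the same holds for ordinary derivatives, with $F(w)$ replaced by $e^{\bar\chi w}F(w)$.*

Thus the law of the entries enters only through $\kappa_4$, in a factor common to all mixed moments of the same degree. Since $w$ is complex, Theorem 2.2 also covers real matrices at bounded distance from the real axis.

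The choice $\Psi(f)=|f(0)|^\gamma\varphi(f/f(0))$, with $\varphi$ bounded and continuous, gives a probabilistic form of the theorem.

**Corollary 2.4 (The biased measure).** *Under the probability measure proportional to $|D_N(\chi)|^\gamma\,d\mathbb P$, the function $f_N/f_N(0)$ converges in law to $F_{\beta,\gamma}$, for the topology of locally uniform convergence.*

## 3 Application to mixed characteristic polynomials

In the first two examples $\chi\in\mathbb F$ is fixed, as in [1].

### 3.1 Example: first derivatives

Given $x$, the variable $F'(0)=\sum_ig_{ii}x_i^{-1/2}$ is Gaussian with variance $\tau=\sum_ix_i^{-1}$. The formula for absolute moments of a shifted Gaussian gives, for real $0\le s\le\gamma/2$,

$$
\lim_{N\to\infty}\frac{\mathbb E\,|D_N(\chi)|^{\gamma-2s}|D_N'(\chi)|^{2s}}{\mathbb E|D_N(\chi)|^\gamma}
=\Big(\frac2\beta\Big)^s\frac{\Gamma(s+\beta/2)}{\Gamma(\beta/2)}\;\mathbb E\Big[\tau^s\,{}_1F_1\Big(-s;\frac\beta2;-\frac{\beta|\chi|^2}{2\tau}\Big)\Big].
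$$

For $\beta=2$ this extends the Ginibre formula of [1] to independent real values of both exponents, and to all admissible entries. In that case the Laplace transform of $\tau$ is governed by Painlevé III [22].

### 3.2 Example: one higher derivative

Let $\gamma\ge2$ and $b=1+(\gamma-2)/\beta$, and let $e_m$ be the elementary symmetric functions. Principal minors of $(g_{ij})$ are orthogonal, and those of size $m$ have second moment $m!$. Hence the variables $F^{(m)}(0)$ are orthogonal, with second moments $m!^3\,\mathbb Ee_m(1/x)$. We show in Subsection 4.2 that

$$
\mathbb Ee_m(1/x)=\frac1{m!\,(b)_m}. \tag{3.1}
$$

The Leibniz rule now gives

$$
\lim_{N\to\infty}\frac{\mathbb E\,|D_N(\chi)|^{\gamma-2}|D_N^{(n)}(\chi)|^2}{\mathbb E|D_N(\chi)|^\gamma}=n!^2\sum_{m=0}^n\frac{|\chi|^{2m}}{m!^2\,(b)_{n-m}} .
$$

For complex Gaussian entries and even $\gamma$ this is the truncated Laguerre polynomial found in [1, Section 3.1]. With $b=\gamma-1$ it holds, for example, for matrices of random signs.

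### 3.3 Example: eigenvalues near an inserted charge

By Corollary 2.4 and Hurwitz's theorem, the eigenvalues of $J-\chi$ under the biased measure converge to the zeros of $F_{\beta,\gamma}$. The limit can therefore be computed from Gaussian entries and $\chi=0$, where the biased measure is the real or complex induced Ginibre ensemble.

For $\beta=2$ that ensemble is determinantal with weight $|z|^\gamma e^{-|z|^2}$, and its orthogonal polynomials are the monomials. The limit is thus determinantal with the Mittag-Leffler kernel

$$
\frac1\pi|uv|^{\gamma/2}e^{-(|u|^2+|v|^2)/2}\sum_{j\ge0}\frac{(u\bar v)^j}{\Gamma(j+1+\gamma/2)} .
$$

This kernel is known from normal matrix models with a point charge [23]. Here it holds at every bulk point of every admissible complex matrix.

## 4 Proofs

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. Singular values $\sigma_1\le\sigma_2\le\dots$ are listed in increasing order. We write $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms. All estimates are uniform over admissible laws with given constants $C_p$. Where needed we enlarge $r$ slightly.

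### 4.1 A priori estimates

The first lemma is derived from the local law in Appendix A.

**Lemma 4.1.** *Let $\chi'\in\mathbb C$ with $|\chi'|\le r\sqrt N$, and let $M=J-\chi'$ have left and right singular vectors $u_i,v_i$. For each fixed small $\delta>0$, the following hold w.o.p.*

*(a) $\sigma_j(M)\le Cj/\sqrt N$ for $N^\delta\le j\le N^{1-\delta}$.*

*(b) For all coordinates $a$ and all $\rho\ge N^{-1/2}$,*

$$
\sum_{\sigma_i\le\rho}\big(|u_i(a)|^2+|v_i(a)|^2\big)\le N^{\delta-1/2}\rho .
$$

*This remains true if any one entry of $J$ is changed by at most $2N^\delta$.*

*(c) $\log\det(M^*M+N^{-1})=N\log N-N+|\chi'|^2+O(N^\delta)$.*

The next lemma ensures that overwhelming probability survives the bias.

**Lemma 4.2.** *For every $p>0$ there is $C$ such that, for $|\chi'|\le r\sqrt N$,*

$$
N^{-C}\le\frac{\mathbb E|D_N(\chi')|^p}{(N!\,e^{|\chi'|^2})^{p/2}}\le N^C .
$$

*Proof.* Write the rows of $J-\chi'$ as $y_j+a_j$, with $y_j$ centred and $a_j$ deterministic. We reveal them in an adaptively chosen order. Suppose that the revealed rows have exterior product $\omega$, and that a set $\mathcal U$ of $n$ rows remains. Expand the determinant multilinearly and use the orthogonality of minors. The conditional second moment is

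$$
Z=\sum_{I\subset\mathcal U}z_I,\qquad z_I=|I|!\,\Big\|\omega\wedge\bigwedge_{j\in\mathcal U\setminus I}a_j\Big\|^2 .
$$

At the start, $Z=N!\sum_{j\le N}|\chi'|^{2j}/j!$, which is comparable to $N!\,e^{|\chi'|^2}$.

If row $j$ is revealed next, the new value has the form $Z'=\|b_j+Q_jy_j\|^2$, with a vector $b_j$ and a linear map $Q_j$ determined by $\omega$. Since $\|\alpha\wedge y\|\le\|\alpha\|\|y\|$ for every exterior form $\alpha$,

$$
\|Q_j\|^2\le\sum_{I\ni j}\frac{z_I}{|I|},\qquad\text{and so}\qquad\sum_{j\in\mathcal U}\|Q_j\|^2\le Z .
$$

Choose $j$ with $\|Q_j\|^2\le Z/n$. The conditional mean of $Z'$ is $Z=\|b_j\|^2+\|Q_j\|_{\rm HS}^2$. The moment inequalities for linear and quadratic forms [24, Lemma B.26] give, conditionally,

$$
\|Z'-Z\|_{L^q}\le C\big(\|Q_j^*Q_j\|_{\rm HS}+\|Q_j^*b_j\|\big)\le C\|Q_j\|\sqrt Z\le CZ/\sqrt n .
$$

For an integer $m$, the conditional mean of $Z'^m$ is therefore at most $(1+C_m/n)Z^m$. Multiplying over $n$ proves the upper bound for $p=2m$. Hölder's inequality gives all remaining bounds. ∎

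Combine this lemma with the subharmonicity of $|f_N|^{2\gamma}$ and the Cauchy–Schwarz inequality. If the complement of an event $\mathcal B$ holds w.o.p., then for bounded $w_0$ and every $D$,

$$
\mathbb E\big[\|f_N\|_R^\gamma\,\mathbf 1_{\mathcal B}\big]\le N^{-D}\,\mathbb E|f_N(w_0)|^\gamma . \tag{4.1}
$$

We also use that all $L^p$ norms, $0<p<\infty$, of an affine function of independent admissible variables are comparable. This follows from the Marcinkiewicz–Zygmund and Hölder inequalities.

Let $\mathbb P_{w_0}$ be the probability measure proportional to $|f_N(w_0)|^\gamma d\mathbb P$. The following argument is a biased version of the distance method of [18, 25].

**Lemma 4.3.** *For bounded $w_0,w$ and fixed small $\delta>0$, the matrix $M=J-\chi-w$ satisfies*

$$
\mathbb P_{w_0}\big(\|M^{-1}\|_{\rm HS}^2>N^{1+2\delta}\big)\to0 .
$$

*Here the norm is infinite if $M$ is singular.*

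*Proof.* By (4.1) we may assume Lemma 4.1(b) with exponent $\delta/8$. Summing it over $a$ bounds the number of small singular values, so $\|M^{-1}\|_{\rm HS}^2\le CN^{\delta/8}(\sigma_1^{-2}+N)$. It suffices to exclude $\sigma_1\le N^{-1/2-\delta/2}$.

Let $y_a$ be row $a$ of $M$, and let $n_a$ be a unit null vector of the other rows, chosen as a function of them. Then $|u_1(a)|\,|y_an_a|\le\sigma_1$. If $\sigma_1\le N^{-1/2-\delta/2}$, Lemma 4.1(b) shows that $|u_1(a)|^2\ge1/(2N)$ for at least $N^{1-\delta/8}/2$ indices $a$. For each of them,

$$
|y_an_a|\le2N^{-\delta/2}\qquad\text{and}\qquad\|n_a\|_\infty\le N^{-1/5}. \tag{4.2}
$$

The second bound holds because $\|Mn_a\|\le1$, and therefore $|n_a(b)|^2\le2\sum_i|v_i(b)|^2/(1+\sigma_i^2)$.

Condition on the other rows. The Berry–Esseen theorem, applied to the real or imaginary part of $y_an_a$, bounds the unbiased probability of (4.2) by $CN^{-\delta/2}$. The variable $f_N(w_0)$ is affine in row $a$. Cauchy–Schwarz and the comparability of norms thus bound the biased probability by $CN^{-\delta/4}$. Markov's inequality for the number of indices satisfying (4.2) finishes the proof. ∎

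### 4.2 A Gaussian model and proof of Proposition 2.1

**Proposition 4.4.** *Let $\Psi$ be a moment functional of degree $\gamma$ on $\mathcal A_R$, and let $G_0$ be a $k\times k$ Ginibre matrix. Consider deterministic data depending on $k$: matrices $S_0,\Xi_1\in\mathbb F^{k\times k}$, a function $\theta\in\mathcal A_R$, and a matrix function $\Xi$ holomorphic near $|w|\le2R$. Suppose that $\|\theta-1\|_R\to0$, that $\|S_0\|_{\rm HS}\le k^{-c}$ for some $c>0$, and that*

$$
\frac{\|\Xi_1\|_{\rm HS}^2}k\to1,\qquad\frac{\|\Xi_1\|^2}k\to0,\qquad\sup_{|w|\le2R}\frac{\|\Xi(w)-w\Xi_1\|_{\rm HS}^2}k\to0 . \tag{4.3}
$$

*Then*

$$
\frac{\mathbb E\,\Psi\big(\theta\det(G_0+S_0+\Xi)\big)}{\mathbb E|\det G_0|^\gamma}\to\mathbb E\,\Psi(F).
$$

*Proof.* Bias $G_0$ by $|\det G_0|^\gamma$, and write $\mathbb E_\gamma$ for the resulting expectation. Then $G_0=U\Sigma V^*$, with independent Haar matrices $U,V$ over $\mathbb F$ and an independent $\Sigma$ whose squared entries have law (2.1). In this proof put $x_i=k\Sigma_{ii}^2$ and $x_I=\prod_{i\in I}x_i$. Expanding in principal minors,

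$$
F_k(w):=\det\big(1+G_0^{-1}\Xi(w)\big)=\sum_{I\subset[k]}x_I^{-1/2}\det\big(\sqrt k\,U^*\Xi(w)V\big)_{II}. \tag{4.4}
$$

*Step 1: small singular values.* Let $d_j$ be the squared distance of row $j$ of $G_0$ from the span of the later rows. Under the bias the $d_j$ are independent, and $\beta d_j$ is chi-square with $\beta j+\gamma$ degrees of freedom. The leading $m\times m$ minor of $(G_0G_0^*)^{-1}=U\Sigma^{-2}U^*$ equals $\prod_{j\le m}d_j^{-1}$. Keeping only the first $m$ columns of $U$ gives

$$
\prod_{j\le m}d_j^{-1}\ge x_{[m]}^{-1}\,\big|\det\sqrt k\,U_{[m][m]}\big|^2 .
$$

Fix $0<q<(\beta+\gamma)/2$, so that $\mathbb E_\gamma d_j^{-q}\le Cj^{-q}$. The first $m$ columns of $U$ arise from a $k\times m$ Gaussian matrix by Gram–Schmidt, independently of the triangular factor. Comparing determinants of the top blocks gives $\mathbb E|\det\sqrt kU_{[m][m]}|^{2q}\ge c^mm!^q$. Hence $\mathbb E_\gamma x_{[m]}^{-q}\le C^mm!^{-2q}$, and

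$$
\Pi:=\max_{0\le m\le k}m!^{3/2}x_{[m]}^{-1}\qquad\text{satisfies}\qquad\Pi\ge1,\quad\mathbb E_\gamma\Pi^q\le C . \tag{4.5}
$$

The sequence $(1/x_i)$ is weakly log-majorised by $(\Pi,2^{-3/2},3^{-3/2},\dots)$. The function $e_m$ is symmetric, increasing and convex in the logarithms of its arguments. Moreover $\prod_i(1+si^{-3/2})\le e^{Cs^{2/3}}$ for $s>0$, and $x_i^{-1}\le x_{[i]}^{-1/i}$. It follows that

$$
e_m(1/x)\le\Pi\,C^mm!^{-3/2},\qquad\sum_{i>n}x_i^{-1}\le C\Pi\,n^{-1/2}. \tag{4.6}
$$

*Step 2: the Haar average.* Let $a$ be the part of (4.4) coming from a family $\mathcal I$ of sets of size $m$. We claim that for $p\ge2$ and $|w|\le2R$,

$$
\mathbb E\big[|a|^p\,\big|\,x\big]^{2/p}\le C^mm!\sum_{I\in\mathcal I}x_I^{-1}. \tag{4.7}
$$

Introduce independent Ginibre matrices through their polar decompositions $G'=U^*P'$ and $G''=P''V$. By invariance under signed permutations, the exterior powers $\wedge^mP'$ and $\wedge^mP''$ have mean $c_m$ times the identity. Maclaurin's and Jensen's inequalities give

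$$
c_m=\binom km^{-1}\mathbb Ee_m(P')\ge\mathbb E(\det P')^{m/k}\ge(c\sqrt k)^m .
$$

Thus $a$ is the conditional mean, given $U$, $V$ and $x$, of

$$
k^{m/2}c_m^{-2}\sum_{I\in\mathcal I}x_I^{-1/2}\det(G'\Xi G'')_{II}.
$$

The last sum is a Gaussian polynomial of degree $2m$. By Cauchy–Binet its second moment is $m!^2e_m(\Xi^*\Xi)\sum_{I\in\mathcal I}x_I^{-1}$. Also $e_m(\Xi^*\Xi)\le\|\Xi\|_{\rm HS}^{2m}/m!\le(Ck)^m/m!$. Jensen's inequality and Gaussian hypercontractivity prove (4.7).

Let $F_{k,n}$ be the part of (4.4) with $I\subset[n]$. Sum (4.7) over $m$, and use (4.5), (4.6) and subharmonicity. We obtain

$$
\mathbb E_\gamma\|F_k\|_R^p\le C\quad(p<\beta+\gamma),\qquad\mathbb E\big[\|F_k-F_{k,n}\|_R^2\,\big|\,x\big]\le C\Pi^2n^{-1/2}. \tag{4.8}
$$

*Step 3: convergence.* Fix $n$. The Gram matrix of the first $n$ columns of $\Xi_1V$ tends to the identity in probability. Indeed, its mean tends to the identity, and its entries have variance $O(\|\Xi_1\|^2\|\Xi_1\|_{\rm HS}^2/k^2)$. Since $U$ is an independent Haar matrix, the $n\times n$ corner of $\sqrt kU^*\Xi_1V$ converges in law to $(g_{ij})$. The entries of $\sqrt kU^*(\Xi-w\Xi_1)V$ tend to zero by (4.3). So $F_{k,n}$ converges in law to the $n$-th determinant in (2.2).

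By Fatou's lemma, (4.5) and (4.6) hold for the limiting process $x$. Given $x$, the determinants in (2.2) form a martingale. It is bounded in $L^2$, locally uniformly in $w$, because $\sum_mm!\,|w|^{2m}e_m(1/x)<\infty$. This proves the existence of $F$.

By (4.8), $F_k$ converges in law to $F$, with bounded moments of every order $p<\beta+\gamma$. Applied to $\Xi(w)=w\cdot\mathrm{Id}$, this completes the proof of Proposition 2.1. In general, uniform integrability gives $\mathbb E_\gamma\Psi(\theta F_k)\to\mathbb E\Psi(F)$, which is the assertion for $S_0=0$.

*Step 4: the shift.* Translating $G_0$ by $S_0$ inserts the density

$$
\mathcal L=\exp\big(\beta\operatorname{Re}\operatorname{tr}G_0^*S_0-\tfrac\beta2\|S_0\|_{\rm HS}^2\big).
$$

Under the Gaussian law, $\mathcal L$ has bounded moments, and $|\mathcal L-1|\le Ck^{-c/2}$ outside an event of probability $O(k^{-D})$ for every $D$. By Lemma 4.2, $\mathcal L\to1$ in every $L^p$ under the biased law as well. Hölder's inequality and (4.8) conclude the proof. ∎

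The same calculation proves (3.1). At finite $k$, summing principal minors gives

$$
\mathbb E_\gamma e_m(1/x)=k^{-m}\binom km\prod_{j\le m}\mathbb E_\gamma d_j^{-1},\qquad\mathbb E_\gamma d_j^{-1}=\frac1{b+j-1}.
$$

For $\gamma\ge2$ we may take $q>1$ in (4.5), so (4.6) justifies the passage to the limit.

### 4.3 Matrices with a small Gaussian component

**Proposition 4.5.** *There is an absolute constant $\epsilon>0$ such that (2.3) holds for $J=\sqrt{1-t}\,J'+\sqrt t\,G$. Here $t=N^{-\epsilon}$, the matrix $J'$ has i.i.d. admissible entries, and $G$ is an independent Ginibre matrix.*

We write $a\preceq b$ if $a\le N^{C\epsilon}b$ for large $N$, with an absolute constant $C$. We take $\epsilon$ so small that all these losses are absorbed by the explicit powers below. Put

$$
K=\lfloor N^{7/8}\rfloor,\qquad L=N^{1/1024},\qquad k=\lfloor\sqrt N/L^4\rfloor .
$$

Take a singular value decomposition $A:=\sqrt{1-t}\,J'-\chi=O_1\Sigma O_2^*$ over $\mathbb F$. Up to a nonzero factor depending only on $A$,

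$$
D_N(\chi+w)\propto\det(Y-wB),\qquad Y=S+G,\quad S=t^{-1/2}\Sigma,\quad B=t^{-1/2}O_1^*O_2 .
$$

Here we have renamed $O_1^*GO_2$ as $G$. It is again a Ginibre matrix independent of $A$.

For an $N\times N$ matrix $X$, let $X_{[n]}$ denote its first $n$ rows and $X_n$ its remaining rows. We have $\|B\|\preceq1$. Lemma 4.1(a), applied to $J'$ and to $J$, gives w.o.p.

$$
\|S_{[n]}\|\preceq n/\sqrt N,\qquad\sigma_{5n}(Y)\preceq n/\sqrt N\qquad(n=k,K). \tag{4.9}
$$

Let $Y_n^+=Y_n^*(Y_nY_n^*)^{-1}$, and let the columns of $V_0$ be an orthonormal basis of $\ker Y_k$, chosen as a function of $Y_k$. We use standard Gaussian norm estimates [26]. In particular, $\|G_{[n]}Q\|\le C(\|Q\|_{\rm HS}+\sqrt n\|Q\|)$ w.o.p. when $Q$ is independent of $G_{[n]}$.

**Lemma 4.6.** *For $n=k,K$, w.o.p.,*

$$
\|Y_n^+\|\le C\sqrt N/n,\qquad\|Y_n^+\|_{\rm HS}^2\le CN/n,\qquad\|Y_{[n]}Y_n^+\|\preceq\sqrt{N/n}. \tag{4.10}
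$$

*For every unit vector $y\in\mathbb F^N$ determined by $A$, w.o.p. $\|V_0^*y\|^2\preceq k/N$.*

*Proof.* The first two bounds hold for any deterministic shift and any $n\le N/2$, with failure probability $O(e^{-cn})$; compare [27]. For a unit vector $y$, the quantity $\|Y_n^+y\|^{-2}$ is the squared distance of the row $y^*Y_n$ from the span of the complementary rows. After multiplication by $\beta$, it is a noncentral chi-square variable with $\beta(n+1)$ degrees of freedom. Thus $\mathbb E\|Y_n^+y\|^{2p}\le(C/n)^p$ for $p=\lfloor n/4\rfloor$.

Summing over a basis with Minkowski's inequality gives the Hilbert–Schmidt bound. Averaging over the unit sphere, where $\mathbb E|y_1|^{2p}\ge(cp/N)^p$, gives $\mathbb E\|Y_n^+\|^{2p}\le(CN/n^2)^p$. Markov's inequality gives the two claims. The third bound follows from them and (4.9), since $G_{[n]}$ is independent of $Y_n$.

For the last statement, let $\widetilde Y$ be the restriction of $Y_k$ to $y^\perp$, and let $\zeta=Y_ky$. The Sherman–Morrison formula gives

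$$
\|V_0^*y\|^{-2}=1+\zeta^*(\widetilde Y\widetilde Y^*)^{-1}\zeta .
$$

By interlacing, $\widetilde Y\widetilde Y^*$ has $k$ eigenvalues at most $\sigma_{2k}(Y)^2\preceq k^2/N$. Given $A$, the vector $\zeta$ is a shifted standard Gaussian independent of $\widetilde Y$. Its projection on the corresponding eigenvectors has squared norm at least $k/2$ w.o.p. The claim follows. ∎

The key estimate says that approximate left and right null vectors of $J-\chi$ are nearly orthogonal.

**Lemma 4.7.** *W.o.p., all $u,v\in\mathbb F^N$ with $\|u\|,\|v\|\le1$ and $\|u^*Y\|,\|Yv\|\le N^{5/16}$ satisfy $|u^*Bv|\preceq N^{-1/64}$.*

*Proof.* Let the columns of $E$ be an orthonormal basis of $\ker Y_K$. Put $\Gamma=G_{[K]}E$ and $H=Y_{[K]}Y_K^+$. The range of $Y_K^+$ is orthogonal to $E$. Hence $\Gamma$ is a $K\times K$ Ginibre matrix independent of $A$, $Y_K$ and $H$. By (4.9) and (4.10),

$$
\|S_{[K]}\|\preceq N^{3/8},\qquad\|Y_K^+\|\le CN^{-3/8},\qquad\|H\|\preceq N^{1/16}.
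$$

We also need a lower bound for $H$. Let $E'$ consist of the right singular vectors of $Y_K$ for its $4K$ smallest positive singular values. These values are at most $\sigma_{5K}(Y)\preceq N^{3/8}$. The $K\times4K$ Gaussian matrix $G_{[K]}E'$ has smallest singular value at least $c\sqrt K$, which is much larger than $\|S_{[K]}\|$. Therefore

$$
N^{1/16}\|b\|\preceq\|b^*H\|\qquad\text{for all }b\in\mathbb F^K. \tag{4.11}
$$

Write $v=Ea+Y_K^+Y_Kv$. The second term has norm $O(N^{-1/16})$, and

$$
\|\Gamma a\|=\|Y_{[K]}v-HY_Kv-S_{[K]}Ea\|\preceq N^{3/8}.
$$

Write $u^*=(b^*,u'^*)$ with $b\in\mathbb F^K$. Multiplying $u^*Y$ by $Y_K^+$ gives $u'^*=-b^*H+O(N^{-1/16})$. By (4.11), the vector $\hat b=N^{1/16}b$ has $\|\hat b\|\preceq1$. Multiplying $u^*Y$ by $E$ gives

$$
\|\hat b^*\Gamma\|\le N^{1/16}\big(N^{5/16}+\|b\|\|S_{[K]}\|\big)\preceq N^{3/8}.
$$

Consequently

$$
|u^*Bv-\hat b^*Za|\preceq N^{-1/16},\qquad Z=N^{-1/16}(\mathrm{Id},-H)BE,
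$$

where $\|Z\|\preceq1$ and $Z$ is independent of $\Gamma$.

Let $m=\lfloor N^{27/32}\rfloor$. The first bound of Lemma 4.6, applied to $\Gamma$ with $m$ rows removed, gives $\sigma_{m+1}(\Gamma)\ge cm/\sqrt K\ge c'N^{13/32}$. Let $U_m,V_m$ consist of the first $m$ left and right singular vectors of $\Gamma$. Then $\hat b$ and $a$ lie within distance $\preceq N^{-1/32}$ of the spans of $U_m$ and $V_m$, respectively.

The frames $U_m,V_m$ are independent and Haar distributed. An $m\times m$ block of a $K\times K$ Haar matrix has norm at most $C\sqrt{m/K}$ w.o.p. Hence $\|U_m^*ZV_m\|\le C\sqrt{m/K}\,\|Z\|\preceq N^{-1/64}$, which proves the lemma. ∎

*Proof of Proposition 4.5.* Unless stated otherwise, the estimates below hold w.o.p.

*Step 1: reduction to size $k$.* Put $T=Y_k^+B_k$. Apply Lemma 4.7 with $u^*=(0,y'^*Y_k^+)$, and with $v=Y_k^+y$ or $v=V_0y$, for unit vectors $y,y'$. Here $\|u^*Y\|\le1$, and $\|Yv\|\le N^{5/16}$ by (4.9), (4.10) and $\|G_{[k]}V_0\|\le C\sqrt k$. The vectors $u$ and $Y_k^+y$ must first be divided by $CL^4$ to have norm at most one. Since $N^{-1/64}=L^{-16}$, we obtain

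$$
\|T^2\|\preceq L^{-8},\qquad\|TV_0\|\preceq L^{-12}.
$$

For $|w|\le L$, the matrix $1-wT$ therefore has the inverse $(1-w^2T^2)^{-1}(1+wT)$. Define

$$
V(w)=(1-wT)^{-1}V_0=V_0+W(w),\qquad\widetilde S(w)=(S_{[k]}-wB_{[k]})V(w).
$$

Then $\|W(w)\|\preceq L^{-6}$. Since $V_0^*T=0$, we also have $V_0^*W(w)=0$. The last part of Lemma 4.6, applied row by row, gives $\|S_{[k]}V_0\|_{\rm HS}\preceq L^{-8}$ and $\|B_{[k]}V_0\|_{\rm HS}\preceq L^{-4}$. Altogether,

$$
\|w^2T^2\|,\quad\|W(w)\|,\quad\|\widetilde S(w)\|,\quad\|\widetilde S(0)\|_{\rm HS}\ \le\ L^{-1}\qquad(|w|\le L). \tag{4.12}
$$

Now $Y_k-wB_k=Y_k(1-wT)$. Multiplying $Y-wB$ on the right by $(1-wT)^{-1}$ yields the exact identity

$$
D_N(\chi+w)=\kappa\,h(w)\det\big(G_{[k]}V(w)+\widetilde S(w)\big),\qquad h(w)=\det(1-wT). \tag{4.13}
$$

The factor $\kappa\ne0$ depends only on $A$ and $Y_k$.

*Step 2: a rough identity.* Fix $w$ with $|w|\le L$. We claim that

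$$
\log|D_N(\chi+w)|^2=N\log N-N+|\chi+w|^2+O(L^{1/4}). \tag{4.14}
$$

Because of the Gaussian component, each row of $J-\chi-w$ lies within distance $s$ of the span of the others with probability at most $Cs/\sqrt t$. So the least singular value exceeds $e^{-N^\delta}$ w.o.p. By Lemma 4.1(b), removing the regularisation in Lemma 4.1(c) costs $O(N^{2\delta})$. A small $\delta$ gives (4.14).

Next, condition on $A$ and $Y_k$, and assume (4.12). Multiply the last matrix in (4.13) on the right by $(V(w)^*V(w))^{-1/2}$. The result is $G_{[k]}$ times an isometry, plus a fixed matrix of norm at most one.

Expose its rows successively. Let $d_j$ be the squared distance of a row from the span of the preceding rows, when that span has codimension $j$. Conditionally, $d_j$ is a nonnegative Gaussian quadratic polynomial with mean $j+O(1)$, and $\|d_j-j\|_{L^p}\le C\sqrt j$. By [28], $\mathbb P(d_j\le sj)\le C\sqrt s$. Hence $\log(d_j/j)$ has conditional mean and second moment $O(1/j)$. With conditional probability at least $1/2$, we therefore have $\sum_j\log d_j=\log k!+O(\log k)$.

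Compare this with (4.13) and (4.14). We obtain

$$
\log|h(w)|^2+\log\det\big(1+W(w)^*W(w)\big)=|\chi+w|^2-|\chi|^2+O(L^{1/4}), \tag{4.15}
$$

after subtracting the same relation at $w=0$. This statement concerns only $A$ and $Y_k$. It holds w.o.p., because its failure makes (4.14) fail, at $w$ or at $0$, with conditional probability at least $1/2$.

*Step 3: from a rough identity to a sharp one.* By (4.12), the function

$$
\mathcal E(w,w')=\log h(w)+\overline{\log h(\bar w')}+\log\det\big(1+W(\bar w')^*W(w)\big)-\bar\chi w-\chi w'-ww'
$$

is holomorphic and bounded by $CN$ for $|w|,|w'|<L$. It vanishes at the origin. For $|w|,|w'|\le L^{1/2}$ it differs by $O(1/N)$ from its Taylor polynomial of the fixed degree $d=4096$.

Choose a finite set $\mathcal P$ in the unit disc on which no nonzero polynomial in $(w,\bar w)$ of degree at most $d$ vanishes identically. By (4.15), $\mathcal E(w,\bar w)=O(L^{1/4})$ on $L^{1/2}\mathcal P$. All norms on a finite-dimensional space are equivalent, so the Taylor coefficients of total degree $1\le j\le d$ are $O(L^{1/4-j/2})$. Thus $\mathcal E=O(L^{-1/4})$ on every fixed compact set.

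Setting first $w'=0$ and then $w'=\bar w$, and using $\|W\|\le L^{-1}$, we find locally uniformly

$$
e^{-\bar\chi w}h(w)\to1,\qquad\|W(w)\|_{\rm HS}^2\to|w|^2 . \tag{4.16}
$$

Write $W(w)=\sum_{j\ge1}w^jV_j$. Averaging over the circle of radius $\rho$ gives $\sum_j\rho^{2j-2}\|V_j\|_{\rm HS}^2\to1$. Subtracting this relation at $\rho$ from the one at $2\rho$ shows that, for every fixed $\rho$,

$$
\|V_1\|_{\rm HS}\to1,\qquad\sum_{j\ge2}\rho^{2j}\|V_j\|_{\rm HS}^2\to0 . \tag{4.17}
$$

Also $\|V_1\|=\|TV_0\|\to0$.

*Step 4: conclusion.* Let $\mathcal F$ be generated by $A$, $Y_k$ and $G_{[k]}(1-V_0V_0^*)$. The matrix $G_0=G_{[k]}V_0$ is Ginibre and independent of $\mathcal F$. By (4.13), we have $f_N=\kappa\,\theta\det(G_0+S_0+\Xi)$, with the $\mathcal F$-measurable data

$$
\theta(w)=e^{-\bar\chi w}h(w),\qquad S_0=\widetilde S(0),\qquad\Xi(w)=G_{[k]}W(w)+\widetilde S(w)-S_0 .
$$

Put $\Xi_1=G_{[k]}V_1$, which has entries in $\mathbb F$. By (4.12), the terms $\widetilde S(w)$ have Hilbert–Schmidt norm at most $\sqrt k/L$. Gaussian concentration and (4.17) then give (4.3). So the hypotheses of Proposition 4.4 hold, with deterministic rates, on an $\mathcal F$-measurable event of overwhelming probability.

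On this event,

$$
\mathbb E[\Psi(f_N)\mid\mathcal F]=|\kappa|^\gamma\,\mathbb E|\det G_0|^\gamma\,\big(\mathbb E\Psi(F)+o(1)\big).
$$

The error is uniform, since Proposition 4.4 applies to every sequence of such data. The same formula holds for the functional $|f(0)|^\gamma$, whose value on $F$ is one. The complementary event is negligible by (4.1). Taking expectations and dividing proves (2.3). ∎

### 4.4 Proof of Theorem 2.2

*Step 1: an interpolation.* Let $t=N^{-\epsilon}$ and $p_0=(1-t)^3$. Let $\xi'$ equal $\xi/\sqrt{p_0}$ with probability $p_0$, and zero otherwise. Put $\tilde\xi=\sqrt{1-t}\,\xi'+\sqrt t\,g$, with $g$ an independent standard Gaussian.

Both $\xi'$ and $\tilde\xi$ are admissible. The mixed moments of $\tilde\xi$ and $\xi$ agree up to order three, and differ by $O(t)$ at order four. Let $\mu,\tilde\mu$ be the laws of $\xi,\tilde\xi$. Write $\mathbb E_s$ for expectation when the entries have the admissible law $(1-s)\mu+s\tilde\mu$. Proposition 4.5 applies at $s=1$.

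Fix $w_0,\dots,w_n\in\mathbb C$. Let $\varphi$ be either smooth and compactly supported on $\mathbb R^n$, or identically one. Then

$$
\Psi_\varphi(f)=|f(w_0)|^\gamma\,\varphi\Big(\log\Big|\frac{f(w_1)}{f(w_0)}\Big|,\dots,\log\Big|\frac{f(w_n)}{f(w_0)}\Big|\Big)
$$

extends continuously to a moment functional. Put $Z_s=\mathbb E_s|f_N(w_0)|^\gamma$. We shall prove that

$$
\mathbb E_0\Psi_\varphi(f_N)=\mathbb E_1\Psi_\varphi(f_N)+o(Z_1), \tag{4.18}
$$

uniformly for the points $w_j$ in compact sets.

*Step 2: comparison.* Let $\delta=\epsilon/20$ and $M_j=J-\chi-w_j$. Take a smooth $\vartheta$ with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define

$$
\Theta(J)=\Psi_\varphi(f_N)\prod_{j=0}^n\vartheta\big(N^{-1-2\delta}\|M_j^{-1}\|_{\rm HS}^2\big).
$$

This is a smooth function of $J$. By Lemma 4.3, $\mathbb E_s\Theta=\mathbb E_s\Psi_\varphi(f_N)+o(Z_s)$, uniformly in $s$.

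Suppose that $J$ lies in the support of $\Theta$, and that $M=M_j$ satisfies Lemma 4.1(b). A dyadic decomposition of the singular values gives

$$
|(M^{-1})_{ba}|\le CN^{2\delta-1/2},\qquad\|M^{-1}e_a\|^2+\|e_b^*M^{-1}\|^2\le CN^{3\delta}.
$$

Adding $y$ to the entry $(a,b)$ multiplies $\det M$ by $1+y(M^{-1})_{ba}$. It changes $M^{-1}$ by

$$
-\frac{y}{1+y(M^{-1})_{ba}}\,M^{-1}e_ae_b^*M^{-1}.
$$

For $|y|\le N^{1/2-4\delta}$, both the logarithm of this multiplier and the matrix $N^{-1/2-\delta}M^{-1}$ are holomorphic and bounded, the latter in Hilbert–Schmidt norm. By Cauchy's estimates, derivatives of order $l\le5$ in this entry satisfy

$$
|\partial^l\Theta|\le CN^{l(4\delta-1/2)}|f_N(w_0)|^\gamma . \tag{4.19}
$$

Without Lemma 4.1(b), the same bound holds with $N^C$ in place of the small factor.

Let $J^y$ be $J$ with entry $(a,b)$ set equal to $y$. Let $\mathcal W$ be the $\gamma/2$-th power of the mean of $|f_N(w_0)|^2$ over that entry. Since the determinant is affine in $y$, the value of $|f_N(w_0)|^\gamma$ at $J^y$ is at most $C(1+|y|)^\gamma\mathcal W$. Comparability of norms gives $\mathbb E_s\mathcal W\le CZ_s$, and Lemma 4.2 gives $\mathbb E_s\mathcal W^2\le N^CZ_s^2$.

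By the stability statement in Lemma 4.1(b), w.o.p. the bound (4.19) holds at all $J^y$ with $|y|\le N^\delta$. The exceptional event and the range $|y|>N^\delta$ contribute $O(N^{-D}Z_s)$ to the following computation.

We have

$$
\frac d{ds}\mathbb E_s\Theta=\sum_{a,b}\mathbb E_s\int\Theta(J^y)\,(\tilde\mu-\mu)(dy).
$$

Expand at $y=0$ to fourth order, with a fifth-order remainder. The terms of order at most three cancel. The fourth-order terms carry a factor $O(t)$. Summing over the $N^2$ entries gives

$$
\Big|\frac d{ds}\mathbb E_s\Theta\Big|\le C\big(tN^{16\delta}+N^{20\delta-1/2}\big)Z_s=o(Z_s).
$$

For $\varphi=1$ we have $\mathbb E_s\Theta=(1+o(1))Z_s$, so Gronwall's lemma gives $Z_s\sim Z_1$ uniformly in $s$. For general $\varphi$, integration now gives (4.18).

*Step 3: all moment functionals.* Return to the original law, and put $Z=\mathbb E|f_N(0)|^\gamma$. By (4.18) and Proposition 4.5, formula (2.3) holds for every $\Psi_\varphi$. Applying Proposition 4.5 to the functional $\|f\|_{R'}^\gamma$ also gives

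$$
\sup_{|w|\le R'}\mathbb E|f_N(w)|^\gamma\le C(R')\,Z\qquad\text{for every }R'. \tag{4.20}
$$

Fix $w_0$. We have $\mathbb E|F(w_0)|^\gamma>0$, because $F(w_0)$ has conditional mean one given $x$. By (4.20), the integral of $|f_N/f_N(w_0)|^\gamma$ over any fixed disc has bounded expectation under $\mathbb P_{w_0}$. Subharmonicity and Montel's theorem show that $f_N/f_N(w_0)$ is tight in the space of entire functions.

Choose a countable dense set of points at which $F$ is almost surely nonzero. The functionals $\Psi_\varphi$ identify the joint law of the moduli of any subsequential limit on this set. An entire function equal to one at $w_0$ is determined by these moduli. Hence, for every bounded, continuous, scale-invariant functional $\widehat\Psi$ of nonzero entire functions,

$$
Z^{-1}\,\mathbb E\big[|f_N(w_0)|^\gamma\,\widehat\Psi(f_N)\big]\to\mathbb E\big[|F(w_0)|^\gamma\,\widehat\Psi(F)\big]. \tag{4.21}
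$$

Finally, let $\Psi$ be any moment functional on $\mathcal A_R$, and put

$$
\widehat\Psi(f)=\Psi(f)\Big/\int_{|w|\le R+1}|f(w)|^\gamma\,d^2w .
$$

This functional is continuous and scale-invariant, and it is bounded by the sub-mean-value inequality. Integrate (4.21) over $|w_0|\le R+1$. Dominated convergence applies by (4.20), and gives (2.3). ∎

## 5 Summary and open questions

We have shown that mixed moments of characteristic polynomials and their derivatives are universal for real and complex i.i.d. matrices, for all nonnegative real exponents. The limits are moments of the entire functions $F_{\beta,\gamma}$. Together with [11], this gives their full leading asymptotics. The same functions describe the characteristic polynomial and the eigenvalues near an inserted charge.

Several cases are not covered by our proof. All factors must lie within bounded distance of one base point. For several distant base points we expect independent copies of the limiting function. For real matrices far from the real axis we expect the complex limit $F_{2,\gamma}$. Quaternion matrices and the spectral edge also remain open.

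Negative exponents require regularity of the entry law, because the determinant of a discrete matrix can vanish with positive probability. Proposition 2.1 suggests that for smooth laws the total exponent of the derivatives may be any positive number below $\beta+\gamma$.

## Appendix A Consequences of the local law

Put $X=J/\sqrt N$ and $z=\chi'/\sqrt N$, and let

$$
\mathcal G(\eta)=\begin{pmatrix}-i\eta&X-z\\(X-z)^*&-i\eta\end{pmatrix}^{-1}.
$$

Let $v=v(\eta)>0$ solve $v=(\eta+v)/((\eta+v)^2+|z|^2)$. For $|z|\le r$ and $\eta\le1$, the value $v$ is bounded above and below by positive constants.

We use the local law for real and complex admissible entries [29, 30] in the following form. For each $\delta>0$, w.o.p. and simultaneously for $N^{-1}\le\eta\le N^{10}$,

$$
\max_{a,b}|\mathcal G_{ab}(\eta)|\le N^{\delta/2},\qquad\Big|\frac1{2N}\operatorname{Im}\operatorname{tr}\mathcal G(\eta)-v(\eta)\Big|\le\frac{N^{\delta/2}}{N\eta}. \tag{A.1}
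$$

*Proof of Lemma 4.1.* Write $\rho=\sqrt N\eta$.

(a) The second bound in (A.1) reads

$$
\sum_i\frac{\rho^2}{\sigma_i^2+\rho^2}=\sqrt N\rho\,v+O(N^{\delta/2}).
$$

Thus at most $C\sqrt N\rho$ singular values lie below $\rho$, for $\rho\ge N^{\delta-1/2}$. Those above $C_1\rho$ then contribute at most $C\sqrt N\rho/C_1$ to the sum. For large $C_1$ and $\rho\le\sqrt N$, at least $c\sqrt N\rho$ singular values must lie below $C_1\rho$. This gives (a).

(b) We have

$$
\eta\operatorname{Im}\mathcal G_{aa}=\sum_i\frac{\rho^2|u_i(a)|^2}{\sigma_i^2+\rho^2},
$$

and the second diagonal block gives the same formula for $v_i$. So (b) follows from (A.1) for $\rho\le\sqrt N$, and it is trivial for larger $\rho$. Changing one entry of $J$ by at most $2N^\delta$ changes two entries of $\mathcal G^{-1}$ by at most $2N^{\delta-1/2}$. By the resolvent expansion, this at most doubles the first bound in (A.1).

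(c) Put $\Phi(\eta)=\log((\eta+v)^2+|z|^2)-v^2$. The equation for $v$ gives $\Phi'=2v$ and $\Phi(0)=|z|^2-1$. The function

$$
N^{-1}\log\det\big((X-z)^*(X-z)+\eta^2\big)
$$

has derivative $N^{-1}\operatorname{Im}\operatorname{tr}\mathcal G$. At $\eta=N^{10}$, both functions equal $2\log\eta+O(N^{-2})$ w.o.p. Integrating (A.1) down to $\eta=1/N$ proves (c). ∎

## References

[1] G. Akemann, G. Angermann, M. Kieburg, A. Padellaro, *Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory*, arXiv:2603.29510.

[2] J. P. Keating, N. C. Snaith, *Random matrix theory and $\zeta(1/2+it)$*, Commun. Math. Phys. 214 (2000).

[3] C. P. Hughes, *On the characteristic polynomial of a random unitary matrix and the Riemann zeta function*, PhD thesis, Bristol (2001).

[4] T. Assiotis, J. P. Keating, J. Warren, *On the joint moments of the characteristic polynomials of random unitary matrices*, Int. Math. Res. Not. (2022).

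[5] N. Simm, F. Wei, *On moments of the derivative of CUE characteristic polynomials and the Riemann zeta function*, preprint (2024).

[6] A. Grover, F. Mezzadri, N. Simm, *Higher order derivative moments of CUE characteristic polynomials and the Riemann zeta function*, arXiv:2604.03051.

[7] C. Webb, M. D. Wong, *On the moments of the characteristic polynomial of a Ginibre random matrix*, Proc. London Math. Soc. 118 (2019).

[8] P. Bourgade, G. Dubach, L. Hartung, A. Keles, *Fisher–Hartwig asymptotics for non-Hermitian normal matrices*, preprint (2025).

[9] A. Deaño, N. Simm, *Characteristic polynomials of complex random matrices and Painlevé transcendents*, arXiv:1909.06334.

[10] I. Afanasiev, *On the correlation functions of the characteristic polynomials of non-Hermitian random matrices with independent entries*, arXiv:1902.09390; see also arXiv:2201.00219.

[11] G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.

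[12] A. Maltsev, M. Osman, *Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries*, Probab. Theory Relat. Fields 193 (2025).

[13] M. Osman, *Bulk universality for real matrices with independent and identically distributed entries*, arXiv:2402.04071.

[14] S. Dubova, K. Yang, *Bulk universality for complex eigenvalues of real non-symmetric random matrices with i.i.d. entries*, arXiv:2402.10197.

[15] R. Chhaibi, J. Najnudel, A. Nikeghbali, *The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios*, Invent. Math. 207 (2017).

[16] M. Krishnapur, B. Virág, *The Ginibre ensemble and Gaussian analytic functions*, arXiv:1112.2457.

[17] M. Krishnapur, *From random matrices to random analytic functions*, arXiv:0711.1378.

[18] T. Tao, V. Vu, *Random matrices: the distribution of the smallest singular values*, Geom. Funct. Anal. 20 (2010).

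[19] T. Tao, V. Vu, *Random matrices: universality of local spectral statistics of non-Hermitian matrices*, arXiv:1206.1893.

[20] A. Knowles, J. Yin, *Anisotropic local laws for random matrices*, Probab. Theory Relat. Fields 169 (2017).

[21] J. Ramírez, B. Rider, *Diffusion at the random matrix hard edge*, Commun. Math. Phys. 288 (2009).

[22] S.-X. Xu, D. Dai, Y.-Q. Zhao, *Painlevé III asymptotics of Hankel determinants for a singularly perturbed Laguerre weight*, J. Approx. Theory 192 (2015).

[23] Y. Ameur, N.-G. Kang, S.-M. Seo, *The random normal matrix model: insertion of a point charge*, arXiv:1804.08587.

[24] Z. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer (2010).

[25] M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).

[26] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press (2018).

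[27] P. Bürgisser, F. Cucker, *Smoothed analysis of Moore–Penrose inversion*, SIAM J. Matrix Anal. Appl. 31 (2010).

[28] A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).

[29] J. Alt, L. Erdős, T. Krüger, *Local inhomogeneous circular law*, Ann. Appl. Probab. 28 (2018).

[30] G. Cipolloni, L. Erdős, D. Schröder, *Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices*, arXiv:1912.04100; *Fluctuation around the circular law for random matrices with real entries*, arXiv:2002.02438.
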